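# On the Complexity of Optimal Decentralized Control beyond Quadratic Invariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Youla, system-level and input-output parameterizations make structured controller synthesis convex only under quadratic invariance (QI). We determine the complexity of decentralized $\mathcal H_2$ and $\mathcal H_\infty$ control when QI fails. The plant satisfies the standard rank assumptions, and the controller is block diagonal, linear, time-invariant and of unrestricted order. We prove two results. 1) A controller within $\varepsilon$ of the *global* optimum is found by dynamic programming over frequency. For a fixed number of inputs and outputs, the running time is quasi-polynomial in $1/\varepsilon$ and in the conditioning of the problem. 2) In general, approximating the optimal cost is PSPACE-complete. Hardness holds within every constant factor, for six stations coupled by a single scalar delay.

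## I. Introduction

A basic task in the control of large systems is to design several local controllers, each with its own measurements, that jointly minimize a closed-loop norm. Without the information constraint, this task is convex in the Youla [1], system-level [2] or input-output [3] parameters. Zheng, Furieri, Papachristodoulou, Li and Kamgarpour [4] related these parameters by affine maps. They concluded that all three accommodate a subspace constraint on the controller under the same condition, namely quadratic invariance (QI) [5], [6]. A block-diagonal constraint violates QI as soon as one station's action affects another station's measurement. This leaves open whether, and at what computational cost, the typical decentralized problem can be solved by any method.

The known methods beyond QI give partial answers. Sparsity invariance [7] yields convex restrictions with no general guarantee of optimality. Gradient methods reach the global optimum for special finite-horizon problems [8]. The closest predecessor of our algorithm is due to Sourlas and Manousiouthakis [9]. They constructed finite-dimensional nonconvex programs whose values approach the best decentralized $\ell_1$ performance. General global solvers need time exponential in the number of retained coefficients, and near-optimal decentralized controllers need not have bounded order [10].

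The known hardness results concern other models. A discrete version of Witsenhausen's problem [11] is NP-complete [12], and finite-horizon decentralized Markov decision problems are NEXP-complete [13]. Decentralized stabilization by bounded static gains is NP-hard [14]. Static output feedback stabilization was recently shown to be NP-hard [15], [16] and $\exists\mathbb R$-complete [17]. None of these results classifies norm minimization over linear time-invariant (LTI) controllers of free order.

This paper gives that classification under the rank assumptions of classical $\mathcal H_2$ and $\mathcal H_\infty$ theory. Let $m$ be the total number of control inputs and measurements. Let $\Theta$ bound $m$, $1/\varepsilon$, the cost and the conditioning of the plant. Theorem 1 finds a globally $\varepsilon$-optimal controller in time
$$2^{O(m^2\log^3\Theta)}\cdot\operatorname{poly}(\text{input length}),$$
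for arbitrary coupling between the stations. The same method approximates the optimal cost in polynomial space. Theorem 2 proves the matching PSPACE-hardness. To our knowledge, both bounds are new.

The algorithm rests on one observation. The information constraint and the cost act on each frequency separately, so only causality couples different frequencies. We show that causality can be enforced by a recursion *in frequency* with a state of polylogarithmic size.

Several ingredients come from earlier work. Design as frequency-wise optimization over analytic functions is developed in [18]. Our recursion uses the geometrically spaced shifts of Newman's rational approximation [19] and of the alternating direction method [20]. The compressibility of the Cauchy kernel that underlies it is familiar from the fast multipole method [21].

Section II states the problem. Section III gives a description of decentralized controllers that is local in frequency, and Section IV turns it into an algorithm. Section V proves hardness, and Section VI concludes.

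*Notation:* Transfer matrices are boldface and are written in the delay variable $\lambda=1/z$. Thus $\mathcal{RH}_\infty$ consists of the real-rational matrices with no pole in the closed unit disc $\overline{\mathbb D}$. The unit circle is $\mathbb T$. We write $|\cdot|$ for the modulus, the Euclidean norm and the Frobenius norm. The symbol $\|\cdot\|$ stands for either the $\mathcal H_2$ norm $\|\cdot\|_2$ or the $\mathcal H_\infty$ norm, and every result holds for both. We often use the Cauchy–Schwarz estimate
$$|\mathbf X(\lambda)|\le \|\mathbf X\|_2\,(1-|\lambda|^2)^{-1/2},\qquad |\lambda|<1. \tag{1}$$

## II. Preliminaries

### A. System model

The plant $\mathbf P$ is given by matrices with rational entries:
$$\begin{aligned}x[t+1]&=Ax[t]+B_1w[t]+B_2u[t],\\ z[t]&=C_1x[t]+D_{11}w[t]+D_{12}u[t],\\ y[t]&=C_2x[t]+D_{21}w[t].\end{aligned}$$
Its transfer matrices from $(w,u)$ to $(z,y)$ are denoted by $\mathbf P_{ij}$. The vectors $u$ and $y$ are partitioned among *stations*, and station $i$ applies a proper real-rational law $\mathbf u^i=\mathbf K_i\mathbf y^i$. Let $\mathcal L$ be the space of the resulting block-diagonal controllers $\mathbf K$, and let $m=\dim u+\dim y$.

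**Assumption 1.** $(A,B_2)$ is stabilizable and $(A,C_2)$ is detectable.

### B. Stabilization and optimal decentralized control

Take a doubly-coprime factorization $\mathbf P_{22}=\mathbf N_r\mathbf M_r^{-1}=\mathbf M_l^{-1}\mathbf N_l$. In the notation of [4], the matrices
$$\boldsymbol\Phi=\begin{bmatrix}\boldsymbol\Phi_1&\boldsymbol\Phi_2\end{bmatrix}=\begin{bmatrix}\mathbf M_r&\mathbf V_r\\ \mathbf N_r&\mathbf U_r\end{bmatrix},\qquad \boldsymbol\Phi^{-1}=\begin{bmatrix}\mathbf U_l&-\mathbf V_l\\-\mathbf N_l&\mathbf M_l\end{bmatrix}$$
belong to $\mathcal{RH}_\infty$. By the Youla parameterization [1], [22], the set $\mathcal C_{\rm stab}$ of internally stabilizing controllers consists of
$$\mathbf K=(\mathbf U_l-\mathbf Q\mathbf N_l)^{-1}(\mathbf V_l-\mathbf Q\mathbf M_l),\qquad \mathbf Q\in\mathcal{RH}_\infty. \tag{2}$$
The closed-loop map from $w$ to $z$ is $\mathbf T_{11}+\mathbf T_{12}\mathbf Q\mathbf T_{21}$, with fixed $\mathbf T_{ij}\in\mathcal{RH}_\infty$. Let $J(\mathbf K)$ be its norm, and put
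$$J^\star=\inf\{J(\mathbf K)\mid \mathbf K\in\mathcal C_{\rm stab}\cap\mathcal L\},\qquad \inf\emptyset=\infty .$$

**Assumption 2.** At every point of $\mathbb T$, $\mathbf T_{12}$ has full column rank and $\mathbf T_{21}$ has full row rank.

This is the usual regularity assumption of centralized synthesis [22].

**Definition 1.** A number $\kappa$ is a *condition bound* if

1. the matrices $\boldsymbol\Phi,\boldsymbol\Phi^{-1},\mathbf T_{11},\mathbf T_{12},\mathbf T_{21}$ and their derivatives have Frobenius norm at most $\kappa$ on $\overline{\mathbb D}$;
2. the smallest singular values of $\mathbf T_{12}$ and $\mathbf T_{21}$ are at least $1/\kappa$ on $\mathbb T$.

A factorization and a condition bound with polynomially many bits can be computed in polynomial time; see Appendix A. We work in the Turing model and study the following promise problem.

**Problem 1.** Given a partitioned plant satisfying Assumptions 1 and 2, and positive rationals $\gamma,\varepsilon$, all in binary, distinguish $J^\star\le\gamma$ from $J^\star\ge\gamma+\varepsilon$.

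## III. A Parameterization that is Local in Frequency

### A. The information constraint

As in the algebraic theory of decentralized stabilization [23], we factor each station separately. Let $\mathcal F$ be the space of matrices $F=[F_1\ \ {-F_2}]$ in which $F_1$ and $F_2$ are block diagonal, with the partitions $(u,u)$ and $(u,y)$ respectively. Let $H$ be a square matrix of size $\dim u$. We collect the free entries of $F\in\mathcal F$ and $H$ in a vector $v=(F,H)\in\mathbb C^p$, where $p\le2m^2$. Define
$$\begin{aligned}E(\lambda,v)&=HF\boldsymbol\Phi_1(\lambda)-I,\\ T(\lambda,v)&=\mathbf T_{11}(\lambda)+\mathbf T_{12}(\lambda)\,HF\boldsymbol\Phi_2(\lambda)\,\mathbf T_{21}(\lambda).\end{aligned}$$

**Proposition 1.**

1. Let $\mathbf v=(\mathbf F,\mathbf H)\in\mathcal{RH}_\infty$, and suppose $\mathbf E(\lambda)=E(\lambda,\mathbf v(\lambda))$ satisfies $|\mathbf E|<1$ on $\mathbb T$. Then $\mathbf K=\mathbf F_1^{-1}\mathbf F_2$ belongs to $\mathcal C_{\rm stab}\cap\mathcal L$, and its Youla parameter is $\mathbf Q=(I+\mathbf E)^{-1}\mathbf H\mathbf F\boldsymbol\Phi_2$.
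2. Every $\mathbf K\in\mathcal C_{\rm stab}\cap\mathcal L$ arises in this way from a $\mathbf v$ with $\mathbf E=0$ and, on $\mathbb T$, $|\mathbf F|\le\sqrt m$ and $|\mathbf H|\le\kappa(\sqrt m+|\mathbf Q|)$.

*Proof. Statement 1:* By the maximum principle, $|\mathbf E|<1$ on $\overline{\mathbb D}$. Hence $\mathbf H'=(I+\mathbf E)^{-1}\mathbf H$ and $\mathbf Q$ are stable, and $\mathbf H'\mathbf F\boldsymbol\Phi=[I\ \ \mathbf Q]$. Since $\mathbf N_r(0)=0$, we have $\mathbf H'(0)\mathbf F_1(0)\mathbf M_r(0)=I$. So $\mathbf K$ is well defined and proper, and it is block diagonal. The identity $\mathbf H'\mathbf F=[I\ \ \mathbf Q]\boldsymbol\Phi^{-1}$ shows that $\mathbf K$ is given by (2).

*Statement 2:* Take a normalized left coprime factorization of each $\mathbf K_i$ [22]. Together these give an $\mathcal F$-valued $\mathbf F\in\mathcal{RH}_\infty$ that has a stable right inverse and satisfies $\mathbf F\mathbf F^*=I$ on $\mathbb T$. By (2), $\mathbf F$ is a left multiple of $[I\ \ \mathbf Q]\boldsymbol\Phi^{-1}$. Therefore
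$$\mathbf F\boldsymbol\Phi=\mathbf F\boldsymbol\Phi_1[I\ \ \mathbf Q].$$
The square matrix $\mathbf F\boldsymbol\Phi_1$ thus has a stable inverse, which we call $\mathbf H$. On $\mathbb T$ we obtain $|\mathbf H|=|\mathbf H\mathbf F|=|[I\ \ \mathbf Q]\boldsymbol\Phi^{-1}|$, and the bound follows. ∎

The functions $E$ and $T$ involve one frequency at a time. It remains to express that the values $\mathbf v(\lambda)$, $\lambda\in\mathbb T$, come from a stable causal system.

### B. Causality as a recursion in frequency

Let $n=2^h$ with $h\ge8$, let $\omega=e^{2\pi\mathrm i/n}$, and let $1\le d<n$. For a sequence $g:\mathbb Z_n\to\mathbb C^p$, define
$$(\Delta g)_k=\tfrac14\big(\zeta g_{k+1}+\bar\zeta g_{k-1}\big)-\tfrac12\cos(\pi d/n)\,g_k,\qquad \zeta=e^{\pi\mathrm i(1-d)/n}.$$
We call $g$ *symmetric* if $g_{-k}=\overline{g_k}$ for all $k$.

Put $\tau=4h^2$. Let $\sigma_1,\dots,\sigma_\tau$ list the numbers $1,\frac12,\dots,2^{-(2h-1)}$, each repeated $2h$ times. For sequences $g^0,\dots,g^\tau$, define the residuals
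$$r^t=(\Delta-\sigma_t)g^{t-1}-(\Delta+\sigma_t)g^t,\qquad t=1,\dots,\tau .$$
The value $r^t_k$ depends only on the frequencies $k-1$, $k$ and $k+1$.

**Lemma 1.**

1. Let $g^0,\dots,g^\tau$ be symmetric, with $|r^t_k|\le n^{-5}$ and $|g^\tau_k|\le n^{-2}$ for all $t,k$. Then some real polynomial $\mathbf v$ of degree less than $d$ satisfies $|\mathbf v(\omega^k)-g^0_k|\le1/n$ for all $k$.
2. For every real polynomial $\mathbf v$ of degree less than $d$, there are symmetric sequences with $g^0_k=\mathbf v(\omega^k)$ and zero residuals such that
$$|g^t_k|\le\sqrt d\,\|\mathbf v\|_2,\qquad |g^\tau_k|\le n^{-3}\sqrt d\,\|\mathbf v\|_2 .$$

*Proof.* Write $g_k=\sum_{j=0}^{n-1}\hat g_j\omega^{jk}$. Then $g$ is symmetric exactly when all $\hat g_j$ are real. The operator $\Delta$ multiplies $\hat g_j$ by
$$\begin{aligned}\xi_j&=\tfrac12\cos\frac{\pi(2j+1-d)}n-\tfrac12\cos\frac{\pi d}n\\&=\sin\frac{\pi(2j+1)}{2n}\,\sin\frac{\pi(2d-2j-1)}{2n}.\end{aligned}$$
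Both sines have modulus at least $\sin(\pi/2n)\ge1/n$. Hence $\xi_j\in[n^{-2},1]$ for $j<d$, and $\xi_j\in[-1,-n^{-2}]$ for $j\ge d$.

*Statement 1:* For $j\ge d$ we have $|\xi_j-\sigma_t|\ge\max\{|\xi_j+\sigma_t|,n^{-2}\}$. Consequently,
$$|\hat g^{t-1}_j|\le|\hat g^t_j|+n^2|\hat r^t_j|.$$
Summing over $t$, and using Parseval's identity and $\tau\le n$, gives
$$\Big(\sum_{j\ge d}|\hat g^0_j|^2\Big)^{1/2}\le n^{-2}+\tau n^{-3}\le2n^{-2}.$$
The polynomial $\mathbf v=\sum_{j<d}\hat g^0_j\lambda^j$ therefore differs from $g^0$ by at most $2n^{-3/2}\le1/n$ on the grid.

*Statement 2:* Let $\hat g^0_j$ be the coefficients of $\mathbf v$. Put $\hat g^t_j=0$ for $j\ge d$, and
$$\hat g^t_j=\frac{\xi_j-\sigma_t}{\xi_j+\sigma_t}\,\hat g^{t-1}_j\qquad\text{for }j<d .$$
Every multiplier is real and has modulus at most $1$. For each $j<d$, at least $2h$ of the shifts lie within a factor $2$ of $\xi_j$, and their multipliers have modulus at most $1/3$. Since $3^{-2h}\le n^{-3}$, both bounds follow from the Cauchy–Schwarz inequality. ∎

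## IV. Globally Optimal Synthesis by Dynamic Programming

### A. The dynamic program

Let $\Theta$ be the least power of two with $\Theta\ge\max\{2^{10},\kappa,m,2\gamma,1/\varepsilon\}$, and set
$$d=\Theta^{35},\qquad n=\Theta^{100}.$$
We make no attempt to optimize these exponents.

A *labeling* is a family of symmetric sequences $g^0,\dots,g^\tau$ with entries in $n^{-6}(\mathbb Z+\mathrm i\mathbb Z)$. At each frequency $k$ we impose, for all $t$,
$$|g^t_k|\le\Theta^{24},\quad |r^t_k|\le n^{-5},\quad |g^\tau_k|\le n^{-2},\quad |E(\omega^k,g^0_k)|\le\Theta^{-8}. \tag{3}$$
The *value* of a labeling is
$$V=\Big(\frac1n\sum_k|T(\omega^k,g^0_k)|^2\Big)^{1/2}\quad\text{or}\quad V=\max_k\sigma_{\max}\big(T(\omega^k,g^0_k)\big),$$
for the $\mathcal H_2$ and the $\mathcal H_\infty$ problem respectively.

**Proposition 2.**

1. A labeling that satisfies (3) and has $V\le2\Theta$ yields a controller $\mathbf K\in\mathcal C_{\rm stab}\cap\mathcal L$ of order at most $\Theta^{36}$ with $J(\mathbf K)\le V+9\Theta^{-2}$.
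2. For every $\mathbf K\in\mathcal C_{\rm stab}\cap\mathcal L$ with $J(\mathbf K)\le\Theta$, some labeling satisfies (3) with all right-hand sides halved and has $V\le J(\mathbf K)+\Theta^{-2}$.

*Proof.* We first compare the grid with the whole circle. On the set $\{|\lambda|\le1,\ |v|\le\Theta^{25}\}$, the maps $E$ and $T$ are Lipschitz, with constant $\Theta^{29}$ in $v$ and $\Theta^{54}$ in $\lambda$.

Suppose $|g^0_k|\le\Theta^{24}$ for all $k$. Let $\mathbf v$ be a polynomial of degree less than $d$ with
$$|\mathbf v(\omega^k)-g^0_k|\le2/n\quad\text{for all }k. \tag{4}$$
Bernstein's inequality states that $\max_{\mathbb T}|\mathbf v'|\le d\max_{\mathbb T}|\mathbf v|$. Every $\lambda\in\mathbb T$ is within angle $\pi/n$ of some $\omega^k$. It follows first that $\max_{\mathbb T}|\mathbf v|\le\Theta^{25}$, and then that $|\mathbf v(\lambda)-g^0_k|\le4\Theta^{-40}$ for this $k$. Therefore
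$$|E(\lambda,\mathbf v(\lambda))-E(\omega^k,g^0_k)|\le\Theta^{-10}, \tag{5}$$
and the same holds for $T$. Writing $\mathbf T_{\mathbf v}(\lambda)=T(\lambda,\mathbf v(\lambda))$, we conclude that
$$\big|\,\|\mathbf T_{\mathbf v}\|-V\big|\le\Theta^{-10}. \tag{6}$$

*Statement 1:* Take the polynomial from Statement 1 of Lemma 1, and round its coefficients to rationals so that (4) holds. Call the result $\mathbf v=(\mathbf F,\mathbf H)$. By (3) and (5), $|\mathbf E|\le\Theta^{-7}$ on $\mathbb T$. Proposition 1 gives a controller $\mathbf K=\mathbf F_1^{-1}\mathbf F_2\in\mathcal C_{\rm stab}\cap\mathcal L$. Its order is at most $md\le\Theta^{36}$.

Let $\tilde{\mathbf Q}=\mathbf H\mathbf F\boldsymbol\Phi_2$. By (6), $\|\mathbf T_{\mathbf v}\|\le3\Theta$. Definition 1 then gives
$$\|\tilde{\mathbf Q}\|\le\Theta^2\|\mathbf T_{\mathbf v}-\mathbf T_{11}\|\le4\Theta^3 .$$
The Youla parameter of $\mathbf K$ is $(I+\mathbf E)^{-1}\tilde{\mathbf Q}$. Hence
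$$J(\mathbf K)\le\|\mathbf T_{\mathbf v}\|+\Theta^2\cdot2\Theta^{-7}\cdot4\Theta^3\le V+9\Theta^{-2}.$$

*Statement 2:* The Youla parameter of $\mathbf K$ satisfies $\|\mathbf Q\|\le2\Theta^3$. For either norm, this gives $\|\mathbf Q\|_2\le2\sqrt m\,\Theta^3\le\Theta^4$. Let $\mathbf v_0=(\mathbf F,\mathbf H)$ be as in Statement 2 of Proposition 1. Then $\|\mathbf v_0\|_2\le\Theta^6$, and $|\mathbf F|\le\Theta$ on $\overline{\mathbb D}$.

We smooth $\mathbf v_0$ by a dilation, which preserves the block structure. Put $\rho=1-\Theta^{-34}$. By (1), for $\lambda\in\mathbb T$ we have $|\mathbf v_0(\rho\lambda)|\le\Theta^{23}$ and $|\mathbf H(\rho\lambda)\mathbf F(\rho\lambda)|\le\Theta^{24}$. Moving the first argument of $E$ and $T$ from $\rho\lambda$ to $\lambda$ gives
$$|E(\lambda,\mathbf v_0(\rho\lambda))|\le\Theta^{-9},\qquad |T(\lambda,\mathbf v_0(\rho\lambda))-\mathbf T_{\mathbf v_0}(\rho\lambda)|\le4\Theta^{-7}.$$
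Here $\mathbf T_{\mathbf v_0}$ is the closed-loop map of $\mathbf K$, and dilation does not increase its norm.

Let $\mathbf v$ consist of the terms of degree less than $d$ in the Taylor series of $\mathbf v_0(\rho\lambda)$. On $\mathbb T$ the omitted tail is at most
$$\rho^d\Theta^{23}\le e^{-\Theta}\Theta^{23}\le\Theta^{-100},$$
because $\Theta\ge2^{10}$. Thus $|E(\lambda,\mathbf v(\lambda))|\le2\Theta^{-9}$ on $\mathbb T$, and $\|\mathbf T_{\mathbf v}\|\le J(\mathbf K)+5\Theta^{-7}$.

Apply Statement 2 of Lemma 1 to $\mathbf v$, noting that $\sqrt d\,\|\mathbf v\|_2\le\Theta^{24}/32$. Round the resulting sequences symmetrically to the lattice. This moves each $g^t_k$ by at most $\sqrt p\,n^{-6}$ and each $r^t_k$ by at most $4\sqrt p\,n^{-6}$. So (3) holds with halved right-hand sides, and (4) holds as well. The bound on $V$ follows from (6). ∎

### B. Running time and memory

**Theorem 1.** Let Assumptions 1 and 2 hold, and let a factorization with condition bound $\kappa$ be given. There is an algorithm that either reports correctly that $J^\star>\gamma$, or returns $\mathbf K\in\mathcal C_{\rm stab}\cap\mathcal L$ of order at most $\Theta^{36}$ with
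$$J(\mathbf K)\le J^\star+\varepsilon .$$
On inputs of length $\ell$, it runs in time $2^{O(m^2\log^3\Theta)}\operatorname{poly}(\ell)$.

*Proof.* Let $G_k=(g^0_k,\dots,g^\tau_k)$ be the label at frequency $k$. Under the first bound in (3), it has $O(p\tau h)=O(m^2\log^3\Theta)$ bits. By symmetry, a labeling is determined by $G_0,\dots,G_{n/2}$, subject to the end conditions
$$G_0,\ G_{n/2}\text{ real},\qquad G_{-1}=\overline{G_1},\qquad G_{n/2+1}=\overline{G_{n/2-1}} .$$
The constraints and the cost at $-k$ coincide with those at $k$.

The quantities in (3) can be approximated to the accuracy needed below in time polynomial in $\ell$ and $\log\Theta$. We use a test that accepts when (3) holds with halved right-hand sides, and rejects when (3) fails. We also replace each norm of $T(\omega^k,g^0_k)$ by a nonnegative multiple of $\Theta^{-2}$ within distance $\Theta^{-2}$. This changes the value of a labeling by at most $\Theta^{-2}$.

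Form a layered graph whose nodes in layer $k$ are the pairs $(G_{k-1},G_k)$. For $k=0,\dots,n/2$, join $(G_{k-1},G_k)$ to $(G_k,G_{k+1})$ if the test at $k$ accepts and any applicable end condition holds. Paths through all layers are exactly the accepted labelings. Minimizing their value is a shortest path problem for $\mathcal H_2$ and a bottleneck path problem for $\mathcal H_\infty$. The graph has size $2^{O(m^2\log^3\Theta)}$, and dynamic programming solves either problem in one sweep.

Let $V^\star$ be the computed minimum, with $V^\star=\infty$ if there is no path. By Statement 2 of Proposition 2,
$$J^\star<\Theta\quad\Longrightarrow\quad V^\star\le J^\star+2\Theta^{-2}. \tag{7}$$
If $V^\star>\gamma+2\Theta^{-2}$, then (7) shows that $J^\star>\gamma$. Otherwise, Statement 1 of Proposition 2 turns an optimal path into a controller with $J(\mathbf K)\le V^\star+10\Theta^{-2}<\Theta$. This step only requires a discrete Fourier transform. Now (7) applies, and $J(\mathbf K)\le J^\star+12\Theta^{-2}<J^\star+\varepsilon$. ∎

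**Corollary 1.** Problem 1 is in PSPACE.

*Proof.* By Appendix A, $\log\Theta$ is polynomial in the input length. By the preceding proof, a path of value at most $\gamma+2\Theta^{-2}$ exists if $J^\star\le\gamma$, and none exists if $J^\star\ge\gamma+\varepsilon$. A nondeterministic machine can guess such a path while storing only $k$, three labels and the accumulated cost. Nondeterministic polynomial space equals PSPACE by Savitch's theorem [24]. ∎

**Remark 1 (Convexity).** A shortest path problem is a linear program. Thus the decentralized $\mathcal H_2$ problem has an $\varepsilon$-accurate convex formulation, of quasi-polynomial size for fixed $m$, whose dual certifies a lower bound on $J^\star$. This agrees with [4], [6], since the variables are flows on a graph and are not affine functions of $\mathbf Q$.

**Remark 2 (Other information patterns).** A station may read any collection of delayed measurements, once these are stacked into its vector $y^i$. For a stable plant, Assumption 2 holds whenever every input is penalized and every received signal carries its own independent noise. Noise-free sharing of one signal by two stations violates Assumption 2 and is not covered.

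## V. Hardness with Non-QI Constraints

We now show that Corollary 1 is tight, even when QI fails because of a single entry of $\mathbf P_{22}$.

**Theorem 2.** Fix an integer $\alpha\ge2$. It is PSPACE-hard to distinguish $J^\star\le1$ from $J^\star\ge\alpha$. This holds for finite impulse response (FIR) plants with six stations that satisfy Assumptions 1 and 2, and in which the only nonzero entry of $\mathbf P_{22}$ is one unit delay. In particular, Problem 1 is PSPACE-complete.

The proof has two parts. We first show that six stations can be made to solve polynomial inequalities in transfer functions. We then use such inequalities to lay out a long computation along the frequency axis.

### A. From circuits to plants

A *circuit* is a list of gates. Each gate is $\lambda$, an unknown $X_i$, a constant in $\mathbb Q+\mathrm i\mathbb Q$, or the sum or product of two earlier gates. Some gates are marked as outputs.

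**Lemma 2.** From a circuit and binary integers $R,\nu\ge2$, one can construct in polynomial time a plant of the type in Theorem 2 with the following properties.

1. Suppose some complex polynomials $X_i(\lambda)$ give every gate modulus at most $R$, and every output modulus at most $1/2$, on $\overline{\mathbb D}$. Then $J^\star\le1$.
2. Suppose $\mathbf K\in\mathcal C_{\rm stab}\cap\mathcal L$ and $J(\mathbf K)<\alpha$. Then some rational functions $X_i$, with no pole in $|\lambda|\le1-1/\nu$, give every output modulus at most $1$ on that disc. Their degrees are at most the order of $\mathbf K$.

*Proof. Step 1: a real circuit.* Square each output $b$ times in succession, with $b$ chosen below, and mark only the final squares as outputs. Split each gate as $g'+\mathrm ig''$, where $g'$ and $g''$ have real Taylor coefficients. Express sums and products through these parts. This gives a circuit with gates $g_1,\dots,g_s$ and rational constants.

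The two parts of a function have sup norm on $\overline{\mathbb D}$ no larger than that of the function. So under the hypothesis of Statement 1, the new gates are bounded by $R^2$ and the new outputs by $2^{-2^b}$. Conversely, wherever the new outputs have modulus at most $1/2$, the original ones have modulus at most $1$.

*Step 2: bilinear tests.* For vectors $a=(a_0,\dots,a_s)$ and $c=(c_0,\dots,c_s)$, list the following expressions as $e_1,\dots,e_M$:

- $\Lambda(a_0c_0-1)$;
- $\Lambda(a_kc_0-a_0c_k)$ and $a_kc_0/R^2$, for every gate $k$;
- $\Lambda(a_ic_j-a_kc_0)$, if $g_k=g_ig_j$;
- $\Lambda(a_k-a_i-a_j)c_0$, if $g_k=g_i+g_j$;
- $\Lambda(a_k-g_ka_0)c_0$, if $g_k$ is $\lambda$ or a constant;
- $\Lambda a_kc_0$, if $g_k$ is an output.

The constants are
$$B=2\alpha M\nu,\qquad R_1=2BR^2,\qquad \Lambda=8B(5R_1)^s .$$
Choose the least $b$ with $2^b\ge\log_2\Lambda$. Since $\log\Lambda$ is polynomial in $b$ and the input length, all data have polynomial size.

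Each test contains at most two products of a linear form in $a$ with an entry of $c$. We may therefore write
$$e_t=\beta_t+a^{\mathsf T}S_t(\lambda)L_tc,\qquad \beta_t\in\mathbb Q,\quad S_t\in\mathbb Q[\lambda]^{(s+1)\times2},\quad L_t\in\mathbb Q^{2\times(s+1)} .$$

*Step 3: the plant.* For $t=1,\dots,M$, take disturbances $w_t\in\mathbb R^2$, regulated outputs $z_t\in\mathbb R^2$, and column vectors
$$q_{3t}=(1,0),\quad q_{4t}=(0,1),\quad q_{5t}=(1,1),\quad q_{6t}=(1,t).$$
This is the classical configuration of four lines with varying cross-ratio [25]. Write $(q_1,q_2)^\perp=(-q_2,q_1)$. The signals $u^1$ and $y^2$ are scalar, and the plant is
$$\begin{gathered}\mathbf y^1=\sum_tS_t\mathbf w_t,\qquad \mathbf y^2=\lambda\mathbf u^1,\qquad \mathbf y^i_t=q_{it}^{\mathsf T}\mathbf w_t\quad(i=3,\dots,6),\\ M\mathbf z_t=\tfrac12\lambda\beta_t\mathbf w_t+L_t\mathbf u^2+\sum_{i=3}^6q_{it}^\perp\mathbf u^i_t .\end{gathered}$$

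The plant is stable, so $\mathbf K$ stabilizes it exactly when $\mathbf U=\mathbf K(I-\mathbf P_{22}\mathbf K)^{-1}$ is stable. For $\mathbf K\in\mathcal L$ we have $\mathbf U=\mathbf K+\mathbf K\mathbf P_{22}\mathbf K$, whose diagonal blocks are the $\mathbf K_i$. Hence $\mathcal C_{\rm stab}\cap\mathcal L$ consists of the stable elements of $\mathcal L$.

Write $\mathbf K_1=a^{\mathsf T}$ and $\mathbf K_2=c$. The $2\times2$ blocks of the closed-loop map $\mathbf Z$ satisfy
$$M\mathbf Z_{tt'}=\tfrac12\lambda\beta_t\delta_{tt'}I+\lambda L_tca^{\mathsf T}S_{t'}+\sum_{i=3}^6(\mathbf K_i)_{tt'}\,q_{it}^\perp q_{it'}^{\mathsf T},$$
where $\delta_{tt'}$ is the Kronecker symbol. The matrices $q_{it}^\perp q_{it'}^{\mathsf T}$ with $i=3,4,5$ form a basis of the traceless matrices. The one with $i=6$ has trace $t'-t$. Consequently,
$$M\operatorname{tr}\mathbf Z_{tt}=\lambda e_t \tag{8}$$
for every controller. Moreover, for any stable $a$ and $c$, there are stable $\mathbf K_3,\dots,\mathbf K_6$ with
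$$\mathbf Z=\frac\lambda{2M}\operatorname{diag}(e_1I_2,\dots,e_MI_2). \tag{9}$$
They are found by solving constant linear systems in at most four unknowns, with coefficients of polynomial size.

Finally, append $\delta u$ to the regulated output, and add a new disturbance $\delta w'$ to $y$. For every $\delta>0$, the resulting plant satisfies Assumption 2. Its closed-loop map is
$$\begin{bmatrix}\mathbf Z&\delta\mathbf P_{12}\mathbf U\\ \delta\mathbf U\mathbf P_{21}&\delta^2\mathbf U\end{bmatrix}. \tag{10}$$

*Step 4: Statement 1.* Put $a_0=c_0=1$ and $a_k=c_k=g_k$, and choose the other stations as in (9). Then $|e_t|\le1$ on $\overline{\mathbb D}$ for all $t$, so $\|\mathbf Z\|\le1/2$. The entries of $a$ and $c$ are bounded by $R^2$. Hence $\mathbf U$, $\mathbf P_{12}$ and $\mathbf P_{21}$ are bounded on $\mathbb T$ by a number with polynomially many bits, which can be computed without knowing the $X_i$. We fix $\delta$ with polynomially many bits so that the three extra blocks in (10) have total norm at most $1/2$. This gives $J^\star\le1$.

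*Step 5: Statement 2.* By (8) and (10), $\|e_t\|_2\le2M\alpha$. By (1), $|e_t|\le B$ on $|\lambda|\le1-1/\nu$. We work on this disc.

The first test gives $|a_0c_0|\ge1/2$. Put $x_k=a_k/a_0$ and $\eta=2B/\Lambda$. Dividing the other tests by $a_0c_0$ shows that
$$|x_k|\le R_1,\qquad |x_k-c_k/c_0|\le\eta .$$
It also shows that the $x_k$ satisfy every gate equation with error at most $\eta(1+R_1)$, and that $|x_k|\le\eta$ at every output.

Evaluate the real circuit exactly, with each unknown set to the corresponding $x_k$. We claim that
$$|g_k-x_k|\le\eta(5R_1)^k\le1/4 .$$
Indeed, a sum or product multiplies earlier errors of size at most $1$ by at most $2R_1+1$, and it adds at most $\eta(1+R_1)$. The claim follows by induction. So every output of the real circuit has modulus at most $1/2$, and Step 1 bounds the original outputs.

Each original unknown has the form $(a_k+\mathrm ia_{k'})/a_0$. After the common denominator of the entries of $\mathbf K$ is cancelled, its degree is at most the order of $\mathbf K$. ∎

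### B. A computation along the frequency axis

For $j=0,1,2$, let $I_j=[2\pi j/3,\,2\pi(j+1)/3]$, and let $I'_j$ be this interval extended by $\pi/6$ at both ends. Let $N\ge2$ be a power of two. For $k=3l+j\in\mathbb Z_{3N}$, define the arc
$$\Gamma_k=\{e^{\mathrm i(\theta+2\pi l)/N}\mid\theta\in I_j\}.$$
Define $\Gamma'_k$ in the same way from $I'_j$. The arcs $\Gamma_k$ cover $\mathbb T$ in cyclic order. Two distinct arcs $\Gamma'_k$ meet only if their indices are adjacent.

**Lemma 3.** There is an absolute constant $C_0$ with the following property. For every $N$, every $j$ and all bits $b_0,\dots,b_{N-1}$, some complex polynomial $X$ satisfies $|X|\le C_0$ on $\overline{\mathbb D}$ and $|X-b_l|\le1/100$ on $\Gamma'_{3l+j}$ for all $l$.

The proof is in Appendix B.

We also fix three polynomials $W_0,W_1,W_2$ with coefficients in $\mathbb Q+\mathrm i\mathbb Q$ such that
$$\begin{aligned}|W_j|&<11&&\text{on }\mathbb T,\\ |W_j|&>10&&\text{on }e^{\mathrm iI_j},\\ |W_j|&<\tfrac1{50}(1+C_0)^{-3}&&\text{on }\mathbb T\setminus e^{\mathrm iI'_j}.\end{aligned} \tag{11}$$
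To obtain $W_j$, take a positive continuous function that meets these bounds with a margin. Approximate its logarithm uniformly by the real part of a polynomial. Then exponentiate this polynomial, truncate the Taylor series, and round the coefficients.

By continuity, there is a rational $r_0\in(0,1)$ such that $|W_j(re^{\mathrm i\theta})|>10$ for all $j$, $r\in[r_0,1]$ and $\theta\in I_j$. The $W_j$ and $r_0$ do not depend on the instance.

*Proof of Theorem 2.* Let $\Psi$ be a 3-CNF formula in variables $b=(b^-,b^+,b^0)$, where $b^-$ and $b^+$ have equal length. A *cycle* is a family of satisfying assignments $b[k]$, $k\in\mathbb Z_{3N}$, with $b^+[k]=b^-[k+1]$ for all $k$.

Deciding whether a cycle exists, with $N$ in binary, is PSPACE-hard. To see this, take a deterministic polynomial-space machine that halts within $N$ steps and then repeats its last configuration. Let each of $b^-$ and $b^+$ encode a counter in $\mathbb Z_{3N}$ and a configuration. Using auxiliary variables $b^0$, let $\Psi$ express three conditions:

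- the counter increases by one;
- if the new counter is nonzero, the machine makes one step;
- if the new counter is zero, the old configuration is accepting and the new one is initial.

A cycle exists exactly when the machine accepts.

Now take three vectors of unknowns $X_0,X_1,X_2$, each indexed like $b$. Compute $\mu=\lambda^N$ by repeated squaring. For each clause, let $\varphi$ be the product of its negated literals, where the negation of $X$ is $1-X$. On Boolean arguments, $\varphi$ equals $1$ if the clause is violated and $0$ otherwise. For $j\in\mathbb Z_3$, all coordinates $i$ and all clauses, take the outputs
$$\begin{gathered}W_j(\mu)\,X_{j,i}(X_{j,i}-1),\qquad W_j(\mu)\,\varphi(X_j),\\ \tfrac1{10}W_j(\mu)W_{j+1}(\mu)\,\big(X^+_{j,i}-X^-_{j+1,i}\big).\end{gathered} \tag{12}$$
This circuit has polynomial size. If $|\lambda|\le1$ and all unknowns are bounded by $C_0$, then all gates are bounded by an absolute integer $R$. Apply Lemma 2 with this $R$ and with $\nu=\lceil N/(1-r_0)\rceil$.

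*Suppose a cycle exists.* By Lemma 3, choose each $X_j$ bounded by $C_0$ and coordinatewise within $1/100$ of $b[k]$ on $\Gamma'_k$, for all $k\equiv j\pmod 3$.

On these arcs, the first two outputs in (12) are at most $11\cdot0.01\cdot1.01^2<1/2$ in modulus. On $\Gamma'_k\cap\Gamma'_{k+1}$ with $k\equiv j$, the third is at most $12.1\cdot0.02<1/2$. At every other point of $\mathbb T$, the output in question contains a factor that obeys the last bound in (11), so it is again below $1/2$. The maximum principle extends these bounds to $\overline{\mathbb D}$. Lemma 2 gives $J^\star\le1$.

*Suppose $J^\star<\alpha$.* Take the functions supplied by Statement 2 of Lemma 2, and put $\rho=1-1/\nu$. Then $\rho^N\ge r_0$. For $k\equiv j\pmod3$, we thus have $|W_j(\mu)|>10$ on the arc $\rho\Gamma_k$, and hence $|X_{j,i}(X_{j,i}-1)|\le1/10$ there.

It follows that $X_{j,i}$ is within $1/5$ of $0$ or of $1$. Since the arc is connected, this bit is the same along the whole arc. Call it $b_i[k]$.

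If $b[k]$ violated a clause, we would have $|\varphi(X_j)|\ge(4/5)^3>1/10$. This contradicts the bound on the second output. At the common endpoint of $\rho\Gamma_k$ and $\rho\Gamma_{k+1}$, the third output gives $|X^+_{j,i}-X^-_{j+1,i}|\le1/10$. This forces $b^+[k]=b^-[k+1]$. So a cycle exists.

Hardness follows, and Corollary 1 gives completeness. ∎

The construction also gives an unconditional lower bound on the controller order.

**Corollary 2.** Fix an integer $\alpha\ge2$. For every $q\ge1$, there is a plant as in Theorem 2, of description length polynomial in $q$, such that $J^\star\le1$ and every $\mathbf K\in\mathcal C_{\rm stab}\cap\mathcal L$ with $J(\mathbf K)<\alpha$ has order at least $2^{q-1}$.

*Proof.* Take $N=2^q$, and let $\Psi$ state that the single bit $b^+$ is the negation of $b^-$. A cycle exists because $3N$ is even.

If $J(\mathbf K)<\alpha$, the preceding proof gives a rational function $X=X_0^-$ that is alternately close to $0$ and to $1$ on the $N$ arcs $\rho\Gamma_{3l}$. So $\operatorname{Re}X-\frac12$ has at least $N$ zeros on $\rho\mathbb T$ and does not vanish identically. After multiplication by the squared modulus of the denominator of $X$, it is a trigonometric polynomial of degree at most $\deg X$. Hence $\deg X\ge N/2$, and Lemma 2 transfers this bound to the order of $\mathbf K$. ∎

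**Remark 3 (Finite-dimensional approximation).** By Corollary 2, a method that writes down a state-space or FIR controller needs exponential output length, even to come within a constant factor of the optimum. The algorithm of Corollary 1 approximates the optimal cost without storing a controller. It holds only three frequencies at a time.

## VI. Conclusion

We have shown that decentralized $\mathcal H_2$ and $\mathcal H_\infty$ problems can be solved to any accuracy, globally and without QI, under the standard rank assumptions. Viewed along the frequency axis, they become centralized sequential decision problems with a state of $O(m^2\log^3\Theta)$ bits. This gives a quasi-polynomial algorithm for a fixed number of inputs and outputs, and a polynomial-space algorithm in general. The frequency axis can also carry any polynomial-space computation, so the approximation problem is PSPACE-complete. Unless P = PSPACE, no parameterization of stabilizing controllers can lead to a polynomial-time constant-factor approximation.

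The constants in our algorithm are far too large for numerical use, and a practical version of the frequency sweep remains to be developed. Our results also leave open whether time polynomial in $\Theta$ is possible for fixed $m$, and whether PSPACE-hardness holds with two stations.

## Appendix

### A. Size of the condition bound

Compute the Kalman decompositions of $(A,B_2)$ and $(A,C_2)$ over $\mathbb Q$. On the controllable and the observable part, compute deadbeat gains from the canonical forms. This is rational linear algebra and takes polynomial time. By Assumption 1, the resulting state-feedback and observer gains are stabilizing. The state-space formulas of [22] then give $\boldsymbol\Phi^{\pm1}$ and the $\mathbf T_{ij}$, with degrees and coefficients of polynomial size.

Let $\mathbf X$ be one of these matrices or its derivative. By the maximum principle, it suffices to bound on $\mathbb T$ the functions
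$$|\mathbf X|^2,\qquad \operatorname{tr}\big[(\mathbf T_{12}^*\mathbf T_{12})^{-1}\big],\qquad \operatorname{tr}\big[(\mathbf T_{21}\mathbf T_{21}^*)^{-1}\big].$$
At $\lambda=e^{\mathrm i\theta}$, each is a ratio of coprime integer polynomials of polynomial size in $t=\cos\theta$. By stability and Assumption 2, the denominator $f$ has no zero in $[-1,1]$.

The minimum of $|f|$ on $[-1,1]$ is attained at an endpoint or at a critical point. In the first case, and also if $f$ is constant, it is at least $1$. Otherwise it is the modulus of a nonzero root of the resultant
$$\operatorname{Res}_t\big(f(t)-y,\,f'(t)\big)\in\mathbb Z[y].$$
This is a nonzero polynomial of polynomial size. Cauchy's root bound therefore gives a computable lower bound $2^{-\operatorname{poly}(\ell)}$ on the minimum. The numerator is at most the sum of the moduli of its coefficients. This yields a condition bound $\kappa=2^{\operatorname{poly}(\ell)}$.

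### B. Proof of Lemma 3

Let $\varpi=e^{2\pi\mathrm i/N}$, and define the Fejér-type interpolant
$$\Pi(x)=\sum_{l=0}^{N-1}b_l\Big(\frac1N\sum_{i=0}^{N-1}(x\varpi^{-l})^i\Big)^2 .$$
Then $\Pi(\varpi^l)=b_l$, and Parseval's identity gives $|\Pi|\le1$ on $\mathbb T$. Since $\deg\Pi<2N$, we have $|\Pi(x)|\le\max\{1,|x|\}^{2N}$ for all $x$.

By Runge's theorem, there is a polynomial $\chi_j$, independent of $N$, with $|\chi_j(e^{\mathrm i\theta})-\mathrm i\theta|\le10^{-3}$ for $\theta\in I'_j$. Consider the entire function
$$\tilde X(\lambda)=\Pi\big(\lambda\,e^{-\chi_j(\lambda^N)/N}\big).$$
On $\overline{\mathbb D}$ it is bounded by $\exp(2\max_{\overline{\mathbb D}}|\chi_j|)$.

Let $\lambda=e^{\mathrm i(\theta+2\pi l)/N}$ with $\theta\in I'_j$. Then $\tilde X(\lambda)=\Pi(\varpi^le^{\xi/N})$, where $\xi=\mathrm i\theta-\chi_j(e^{\mathrm i\theta})$. The function $\xi\mapsto\Pi(\varpi^le^{\xi/N})-b_l$ vanishes at $0$ and is bounded by $e^2+1<9$ on $|\xi|\le1$. The Schwarz lemma gives $|\tilde X(\lambda)-b_l|\le0.009$. A Taylor polynomial of $\tilde X$ with error at most $10^{-3}$ on $\overline{\mathbb D}$ has the required properties. ∎
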